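\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\av}{\mathrm{av}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A convergent Ponzano--Regge model\\ of Lorentzian 3-dimensional gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Lorentzian Ponzano--Regge state sum, over all spacelike and timelike labels, converges absolutely on every ideal triangulation whose edges have valence at least 13. The proof rests on a uniform decay estimate for the 6-j symbol of $SO_0(2,1)$. For an infinite class of manifolds we also prove that the state sum equals Witten's amplitude, the torsion volume of the non-compact moduli space of flat connections. On this class it is a finite topological invariant.
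\end{abstract}

\section{3D Gravity}

Lorentzian gravity in three dimensions, without cosmological constant, is the $BF$ theory of the group $G=SO_0(2,1)\cong PSL(2,\R)$. The integral over $B$ restricts the path integral to flat connections, and Witten \cite{W} identified the remaining measure with Reidemeister torsion.

We consider a compact connected oriented 3-manifold $M$ with non-empty boundary, and take the boundary wave function to be the constant $1$. Choose a presentation of $\pi_1M$ whose 2-complex is simple homotopy equivalent to $M$. Its relators define a map $R$ between powers of $G$. On the set $\cF$ where $R=1$ and $dR$ is onto, $\delta(R)\,dg$ is a smooth measure. Let $\cF^*\subset\cF$ consist of the non-elementary representations, those with no finite orbit in the closed hyperbolic disc. Conjugation acts freely and properly on them \cite{JM}. Witten's amplitude is
\begin{equation}\label{ZW}
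Z_W(M)=\int_{\cF^*/G}\delta(R)\,dg\ \in[0,\infty].
\end{equation}
The condition on $dR$ says that $H^2(M;\mathrm{ad})=0$, and the quotient measure is the adjoint torsion. So $Z_W$ depends only on $M$ and on the Haar measure \cite{Mi,BN}. It need not be finite, since the moduli space is not compact. For a handlebody of genus at least two it is infinite.

Following Ponzano and Regge \cite{PR}, Freidel \cite{Fr} proposed to compute such amplitudes from a triangulation $\Delta$, as
\begin{equation}\label{Z}
Z(\Delta)=\int\prod_e d\mu(j_e)\ \sum_{\text{intertwiners}}\ \prod_{\text{tetrahedra}}T .
\end{equation}
Here $\mu$ is the Plancherel measure and $T$ is the 6-j symbol. Spacelike edges carry the principal series and timelike edges the two discrete series. Sorting the labels by series gives his sum over causal structures.

The derivation of (\ref{Z}) is formal, both there and in \cite{Da,FLo}, and we know of no proof that it converges or is invariant. The rigorous results closest to ours concern single symbols or other models. Venkatesh and Wang \cite{VW} study the 6-j symbol over all local fields. Barrett and Naish-Guzman \cite{BN} obtain the torsion for $SU(2)$, after redefining the model in group variables. Garoufalidis and Kashaev \cite{GK} build distribution-valued invariants of manifolds with torus boundary from characters of $\R^\times$. Liu, Ming, Sun, Wu and Yang \cite{LMSWY} prove convergence and invariance for a continuous series of the modular double of $U_q\mathfrak{sl}(2,\R)$, where the symbols decay exponentially. Here we treat (\ref{Z}) itself.

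Let $d(j)$ be one plus the length parameter of the label $j$, and let $\|T\|$ be the norm of $T$ as a quadrilinear form in the intertwiners.

\begin{theorem}\label{T1}
For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for any six labels in any series,
\[
\|T\|\le C_\epsilon\,\big(d(s)\,d(t)\big)^{-1/2+\epsilon},
\]
where $s,t$ are the labels of any pair of opposite edges.
\end{theorem}

We use ideal triangulations. Thus $M$ is glued from truncated tetrahedra along their hexagonal faces, and there are no interior vertices. We borrow from \cite{AK,LMSWY} the use of angles to control convergence. In each tetrahedron, give the three pairs of opposite edges non-negative angles with sum $\pi$. Let $\theta(e)$ be the total angle around the edge $e$.

\begin{theorem}\label{T2}
If the angles can be chosen with $\theta(e)>4\pi$ for every edge, then (\ref{Z}) converges absolutely. This holds in particular when all valences are at least $13$.
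\end{theorem}

A \emph{piece} $N$ is a connected oriented complex of truncated tetrahedra, with some faces glued in pairs, such that:
\begin{itemize}
\item every edge lies on a free face, and the free faces form a connected surface $S$;
\item the three edges of each glued face are distinct.
\end{itemize}
A piece with $n$ tetrahedra and $E$ edges is \emph{thick} if $n>\frac43E+3$ and there are angles with $\theta(e)>2\pi$ for every edge. Since $E\ge3$, valence at least $15$ is enough.

Two pieces with homeomorphic surfaces can be glued by any orientation reversing homeomorphism. The two triangulations of $S$ are then related by flips \cite{Ha}. Layering one tetrahedron for each flip gives an ideal triangulation of the glued manifold.

\begin{theorem}\label{T3}
Let $M$ be obtained by gluing two thick pieces, and let $\Delta$ be given by any such sequence of flips. Then
\[
Z(\Delta)=Z_W(M)<\infty .
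\]
In particular $Z(\Delta)$ does not depend on the splitting, the pieces or the flips. Without flips the state sum converges absolutely. With flips it is an iterated integral: the flipped edges are integrated first, in order, each as an $L^2$ limit of cut-off integrals, and the last integral converges absolutely.
\end{theorem}

We do not treat closed manifolds, interior vertices, or the half-integer spins of the double cover of $G$. For a triangulation that satisfies Theorem \ref{T2} but does not split into thick pieces, we prove convergence only.

\subsection{Euclidean calculation}

The compact case explains the number 13. The orthogonality relation of $SU(2)$ reads $\sum_s d_sd_t\,T^2=1$, with $d_j=2j+1$. Hence $|T|\le(d_sd_t)^{-1/2}$. The geometric mean over the three pairs of opposite edges gives $|T|\le\prod_e d_{j_e}^{-1/6}$. An edge of valence $v$ therefore contributes at most $\sum_j d_j^{1-v/6}$, which is finite for $v>12$.

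Two difficulties appear in Lorentzian signature. For a continuous label, unitarity gives no pointwise bound, because the orthogonality relation contains $\delta(0)$. Moreover, the delta functions cannot be smoothed by a heat kernel in a gauge invariant way, because $G$ has no non-zero integrable class function. We overcome the first difficulty by showing that $T$ varies slowly with the continuous labels. We avoid the second by turning the state sum into a scalar product of two non-negative $L^2$ wave functions.

\section{Lorentzian regime}

We begin with the harmonic analysis of $G$ \cite{Kn}. For a constant $c>0$ fixed by the Haar measure, $\mu$ is carried by
\begin{enumerate}
\item[(i)] the principal series, $\rho>0$, with $d\mu=2c\,\rho\tanh(\pi\rho)\,d\rho$ and $d=1+\rho$;
\item[(ii)] the discrete series $D_l^\pm$, $l=0,1,\dots$, with mass $c(2l+1)$ and $d=1+l$.
\end{enumerate}
Thus $\int d^{-p}\,d\mu<\infty$ exactly when $p>2$. Each representation $V_j$ has an orthonormal basis of eigenvectors $\eta_q$ of the rotation group $K$, with distinct weights $q$. The transform
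\[
\hat f_{qq'}(j)=\int_G f(g)\,\overline{\langle g\eta_q,\eta_{q'}\rangle}\,dg
\]
is unitary from $L^2(G)$ onto the square integrable fields of Hilbert--Schmidt matrices.

A \emph{test function} on $G$ is smooth, compactly supported and $K$-finite on both sides. It has finitely many non-zero $\hat f_{qq'}$, these decrease faster than any power of $d(j)$, and
\begin{equation}\label{inv}
f(g)=\int\sum_{q,q'}\hat f_{qq'}(j)\,\langle g\eta_q,\eta_{q'}\rangle\,d\mu(j).
\end{equation}
On a power of $G$ we use finite sums of products of test functions.

All the series can be realised on the circle $P=\R P^1$. An \emph{induced representation} is the space of $L^2$ sections of $\cK\otimes|dx|^{1/2}$, where $\cK$ is a $G$-equivariant bundle of Hilbert spaces on $P$, with unitary action on the fibres. The principal series has $\cK=|dx|^{i\rho}$. The discrete series embed in $L^2(G)$, which is itself induced, from the regular representation of the stabiliser of a point. So we can fix $V_j\subset I_j$ with $I_j$ induced, and with equality for the principal series.

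The pointwise norm $|v|$ of a section is a half-density. Let $\one$ be the $K$-invariant positive half-density of norm one. A unit $K$-eigenvector has $|v|=\one$. Hence $K$-finite vectors and smooth vectors are \emph{bounded}, meaning $|v|\le C\one$. For bounded vectors we have Herz's majorisation \cite{He},
\begin{equation}\label{herz}
|\langle gv,w\rangle|\le\langle g|v|,|w|\rangle\le C\,\Xi(g),\qquad \Xi(g)=\langle g\one,\one\rangle .
\end{equation}
The constant is $1$ for unit eigenvectors, and $\Xi\in L^p(G)$ for all $p>2$.

\subsection{Intertwiners and the 6-j symbol}

Take $\ell=3$ or $4$ induced representations. The group acts freely and properly on $\ell$-tuples of distinct points of $P$. Let $\cI$ be the Hilbert space of $G$-invariant sections $\xi$ of the product bundle over these tuples, with $\|\xi\|^2=\int_{P^\ell/G}|\xi|^2$. For a tensor product $v$ of bounded vectors, put $[v]=\int_G gv\,dg$, and extend linearly. Unfolding the integral gives
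\begin{equation}\label{unfold}
\langle[v],\xi\rangle=\int_{P^\ell}\langle v,\xi\rangle,\qquad
\langle[v],[w]\rangle=\int_G\langle gv,w\rangle\,dg .
\end{equation}
Everything converges absolutely because $\|[\one^{\otimes\ell}]\|^2=\int\Xi^\ell<\infty$. For the same reason, every $\xi\in\cI$ is integrable on $P^\ell$.

For $\ell=3$ there are two orbits. We normalise the Haar measure so that on each of them it corresponds to
\[
\nu=\frac{dx_1\,dx_2\,dx_3}{|x_1-x_2|\,|x_1-x_3|\,|x_2-x_3|}.
\]
Then $\xi$ is given by two tensors $\xi_\pm$, with $\|\xi\|^2=|\xi_+|^2+|\xi_-|^2$, and $|\xi|\le\|\xi\|\,\nu^{1/2}$ pointwise.

The intertwiner space $\cM(j_1,j_2,j_3)\subset\cI$ is the span of the $[v_1\otimes v_2\otimes v_3]$ with $v_i\in V_{j_i}$ smooth. Three irreducible representations of $PGL(2,\R)$ admit at most one continuous invariant trilinear form, up to scale \cite{Lo}. Each $V_j$ is a summand of the restriction of such a representation, and $G$ has index two. Hence
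\[
\dim\cM\le2 .
\]
The expansion of a smooth vector in the $\eta_q$ converges uniformly, so $K$-finite vectors already span $\cM$.

Number the faces of a tetrahedron $a=1,\dots,4$, so that its edges are the pairs $ab$. Put $V_{j_{ab}}$ on one of the faces $a,b$ and its conjugate on the other. For intertwiners $m_a$ on the four faces, define
\begin{equation}\label{six}
T(m_1,\dots,m_4)=\int_{P^6/G}\big(m_1\otimes m_2\otimes m_3\otimes m_4\big).
\end{equation}
There is one point $x_{ab}$ for each edge, and the bracket contracts the fibres along the six edges.

By Cauchy--Schwarz the contraction is at most $\prod\|m_a\|$ times the product of the four factors $\nu^{1/2}$. Fix $(x_{14},x_{23},x_{24})=(0,1,\infty)$, or the triple of opposite orientation, and write $(x_{12},x_{34},x_{13})=(x,y,z)$. We find $\|T\|\le T_0$, where
\begin{equation}\label{T0}
T_0=2\int_{\R^3}\frac{dx\,dy\,dz}{|z(z-1)|^{1/2}\,|x(x-1)(x-z)|^{1/2}\,|y(y-1)(y-z)|^{1/2}} .
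\end{equation}
The $x$ integral is logarithmic as $z\to0,1$ and is $O(|z|^{-1/2}\log|z|)$ at infinity. The same holds for the $y$ integral, so $T_0<\infty$. Inserting powers of the logarithms of the linear factors only raises the powers of the logarithms in these estimates. All such moments are therefore finite.

Let $v_a=\bigotimes_b v_{ab}$. We can divide $G^4\times P^6$ by $G$ in either factor, which gives
\begin{equation}\label{Tgroup}
T([v_1],\dots,[v_4])=\int_{G^4/G}\ \prod_{a<b}(g_av_{ab},g_bv_{ba})\,dg ,
\end{equation}
where $(\ ,\ )$ is the invariant bilinear pairing. So $T$ is the tetrahedral spin network with one volume of $G$ divided out, as in \cite{BB}, and it does not depend on the embeddings $V_j\subset I_j$. A definition by group averaging and a six-point integral both appear in \cite{VW}. The vector-valued form (\ref{six}) lets us treat all series at once. Lemma \ref{flip} will show that $T$ is the unitary recoupling kernel used in \cite{Fr}.

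Each edge of $\Delta$ is encircled by a \emph{strand}, the path in the dual graph through the adjacent tetrahedra. Orient the strands arbitrarily. In each tetrahedron put $V_{j_e}$ on the face where the strand enters and $\bar V_{j_e}$ on the face where it leaves. The two sides of a face then carry conjugate intertwiner spaces, and the sum in (\ref{Z}) runs over an orthonormal basis for each face. Gram--Schmidt applied to the $[\eta_q\otimes\eta_{q'}\otimes\eta_{q''}]$ gives bases that are measurable in the labels.

\subsection{Convergence of the state sum}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $s=j_{12}$ and $t=j_{34}$. Regard the other four representations as sitting in their induced representations: $I_1,I_2$ on face 1 and $I_3,I_4$ on face 2. Integrating over $x_{12}$ alone defines an invariant section over $P^4$,
\[
\Phi_s(m_1,m_2)=\int_P(m_1,m_2)_{x_{12}} .
\]
With the analogous definition of $\Phi_t$ we have
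\begin{equation}\label{TPhi}
T=\int_{P^4/G}\big(\Phi_s(m_1,m_2),\Phi_t(m_3,m_4)\big).
\end{equation}

\emph{Step 1: dependence on a continuous label.} A triple $(x,x',x'')$ determines the equivariant density
\[
\lambda=\frac{|x'-x''|\,|dx|}{|x-x'|\,|x-x''|}
\]
at $x$. Division by $\lambda^{i\rho}$ identifies the spaces $\cI(I_\rho,I_1,I_2)$ isometrically for all $\rho$, and likewise on face 2. When $s=\rho$ is principal, we use this to keep $m_1,m_2$ fixed as $\rho$ varies. The integrand of (\ref{six}) then depends on $\rho$ only through a factor $u^{\pm i\rho}$. Here $u$ is the ratio of the densities $\lambda$ of faces 1 and 2, namely
\[
u=\frac{|z|\,|x-1|}{|x|\,|x-z|}.
\]
The same holds for $t$, with $u'=|z-1|\,|y|/(|y-1|\,|y-z|)$. All moments of $\log u$ and $\log u'$ against (\ref{T0}) are finite.

\emph{Step 2: a Bessel inequality.} Let $w$ be a bounded function of $s$, supported either on a compact set of principal labels or on one discrete label. We claim that $\Theta=\int w(s)\,\Phi_s(m_1,m_2)\,d\mu(s)$ lies in $\cI(I_1,\dots,I_4)$, and that
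\begin{equation}\label{bessel}
\|\Theta\|\le\|w\|_{L^2(\mu)}\,\|m_1\|\,\|m_2\| .
\end{equation}

Let $a\in I_1\otimes I_2$ and $b\in I_3\otimes I_4$ be products of $K$-eigenvectors. For $v=a\otimes b$ put
\[
v_s=\sum_q[\eta_q\otimes a]\otimes[\bar\eta_q\otimes b],\qquad \eta_q\in V_s,
\]
and extend linearly in $v$. The sum is finite, since $[\ ]$ kills vectors of non-zero total weight.

Integrating $m_1$ against $a$ gives a bounded vector $m_1^a\in I_s$, with $\langle m_1^a,v'\rangle=\langle m_1,[v'\otimes a]\rangle$ for bounded $v'$. This vector lies in $V_s$. For principal $s$ there is nothing to prove. For discrete $s$, (\ref{unfold}) shows that $[v'\otimes a]\perp\cM$ whenever $v'\perp V_s$. Define $m_2^b\in\bar V_s$ in the same way. Expanding in the basis $\eta_q$,
\begin{equation}\label{pair}
\int_{P^4}\langle\Phi_s(m_1,m_2),v\rangle=(m_1^a,m_2^b)=\langle m_1\otimes m_2,v_s\rangle .
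\end{equation}

Now take a second vector $v'=a'\otimes b'$, and let $\alpha(g)=\langle ga,a'\rangle$ and $\beta(g)=\langle gb,b'\rangle$. Both functions are $O(\Xi^2)$. By (\ref{unfold}),
\[
\langle v_s,v'_s\rangle=\sum_{q,q'}\int\alpha(g)\langle g\eta_q,\eta_{q'}\rangle\,dg\int\beta(h)\overline{\langle h\eta_q,\eta_{q'}\rangle}\,dh .
\]
Parseval's formula on $G$ then gives
\[
\int\langle v_s,v'_s\rangle\,d\mu(s)=\int_G\alpha\beta\,dg=\langle[v],[v']\rangle .
\]
Together with (\ref{pair}), this shows that for all finite sums $v$
\[
\Big|\int_{P^4}\langle\Theta,v\rangle\Big|\le\|w\|\,\|m_1\|\,\|m_2\|\,\|[v]\| .
\]
By Riesz's theorem, some element of $\cI$ satisfying the bound (\ref{bessel}) has the same pairing with every $v$ as $\Theta$ has. Both sections are integrable on the torus $P^4$, and they have the same Fourier coefficients. They are therefore equal, which proves the claim.

\emph{Step 3: a pointwise bound.} Take the $m_a$ of norm one, $0<\delta\le1$ and an integer $L$. Choose $\kappa\in C_c^\infty(1,2)$ with $\int\kappa=1$ and with vanishing moments of orders $1,\dots,L-1$.

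If $s=\rho_0$ is principal, define $w$ by
\[
w\,d\mu=\delta^{-1}\kappa\big((\rho-\rho_0)/\delta\big)\,d\rho .
\]
On its support $\rho\tanh\pi\rho\ge C^{-1}\delta^2d(s)$. If $s$ is discrete, let $w\,d\mu$ be the unit mass at $s$. In both cases $\|w\|^2\le C_L\,\delta^{-3}/d(s)$. Define $w'$ for $t$ in the same way. By (\ref{TPhi}) and (\ref{bessel}),
\[
\Big|\iint w\,w'\,T\,d\mu\,d\mu\Big|\le C_L\,\delta^{-3}\big(d(s)d(t)\big)^{-1/2}.
\]

On the other hand, averaging over $\rho$ multiplies the integrand of (\ref{six}) by the bounded factor
\[
\int\kappa(r)\,u^{\pm i\delta r}\,dr=1+O\big(\delta^L|\log u|^L\big).
\]
By Step 1, the average differs from $T(s,t)$ by $O(\delta^L)$. No constant depends on the other four labels. Taking $\delta=(d(s)d(t))^{-\epsilon/3}$ and $L\ge3/(2\epsilon)$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In each tetrahedron, take the geometric mean of the three bounds of Theorem \ref{T1}, weighted by the angles divided by $\pi$. Each face has at most two basis intertwiners. So the sum of the absolute values of the terms with given labels is at most
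\begin{equation}\label{major}
C\prod_e d(j_e)^{-(1/2-\epsilon)\theta(e)/\pi}.
\end{equation}
If every $\theta(e)>4\pi$, all the exponents exceed 2 in absolute value for small $\epsilon$, and (\ref{major}) is integrable. For valences at least 13, take all angles equal to $\pi/3$.
\end{proof}

The bound (\ref{major}) also controls the cut-off $d(j_e)\le k$. It needs no rescaling, and its error is $O(k^{2-\theta_{\min}/2\pi+\epsilon})$ for every $\epsilon>0$.

\subsection{Evaluation of the path integral}

Let $\Gamma$ be the trivalent graph dual to the triangulation of $S$, with $E$ oriented edges and $V$ vertices. Let $X$ be the space of non-elementary connections in $G^E$, modulo the gauge group $G^V$. The elementary connections form a null set. For a function $f$ on $G^E$, write $f^{\av}$ for its integral over gauge orbits. The measure on $X$ is fixed by $\int_Xf^{\av}=\int_{G^E}f$. The Hilbert space $L^2(X)$ is that of Freidel and Livine \cite{FLi}. We need its spin network expansion in a precise form.

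For a test function $f$, put $\hat f(j)=\sum\hat f_{qq'}(j)\,\eta_q\otimes\bar\eta_{q'}$, where $q,q'\in\Z^E$. Attach the two factors of each edge to its source and target. Applying $[\ ]$ at every vertex gives a vector
\[
Wf(j)\in\cM_\Gamma(j)=\bigotimes_{\text{vertices}}\cM .
\]
Call a measurable field $a(j)\in\cM_\Gamma(j)$ \emph{tempered} if $\int\|a\|^2\prod_e d(j_e)^{-L}\,d\mu<\infty$ for some $L$.

\begin{lemma}\label{planch}
A tempered field orthogonal to every $Wf$ vanishes almost everywhere. The map $f^{\av}\mapsto Wf$ extends to a unitary operator $W$ from $L^2(X)$ onto $\int^\oplus\cM_\Gamma(j)\,d\mu(j)$.
\end{lemma}

\begin{proof}
Let $a$ be such a field. Fix $q,q'$ and put $a_{qq'}=\langle a,[\eta_q\otimes\bar\eta_{q'}]\rangle$, so that $|a_{qq'}|\le C\|a\|$. Convolving $f$, on the appropriate side, with a test function $\varphi$ of weight $(q,q)$ multiplies $\hat f_{qq'}$ by $\hat\varphi_{qq}$. So $a_{qq'}\overline{\hat\varphi_{qq}}$ is square integrable and orthogonal to every $\hat f_{qq'}$. It vanishes by Plancherel's theorem. Let $\varphi$ run through the $(q,q)$ components of an approximate identity. This gives $a_{qq'}=0$ for all $q,q'$, and hence $a=0$.

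Next, Parseval's formula on $G^E$ and (\ref{unfold}) give
\[
\langle f^{\av},f'^{\av}\rangle=\int_{G^V}\langle hf,f'\rangle\,dh=\int d\mu\int_{G^V}\langle h\hat f,\hat f'\rangle\,dh=\int\langle Wf,Wf'\rangle\,d\mu .
\]
The exchange of integrals is justified by $\int\Xi^3<\infty$. An element of $L^2(X)$ lifts to a locally integrable function on $G^E$. If it is orthogonal to all the $f^{\av}$, it annihilates all test functions and is zero. So $W$ is an isometry defined on all of $L^2(X)$. It is onto by the first statement.
\end{proof}

Now let $N$ be a piece. Its strands are arcs joining free faces, and they correspond to the edges of $\Gamma$. Contracting the symbols $T$ over the glued faces gives a linear form $A_N(j)$ on $\cM_\Gamma(j)$.

Let $Y_N$ be the space of assignments of a group element to every face, glued or free, modulo gauge transformations at the tetrahedra. We fix the gauge by setting to $1$ the elements on a dual forest that joins each tetrahedron to exactly one free face. This identifies $Y_N$ with a power of $G$, with its Haar measure. The holonomies along the strands define a map $\hol:Y_N\to G^E$. The push-forward measure $\hol_*(dy)$ is the wave function of $N$.

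\begin{lemma}\label{piece}
For every test function $f$,
\begin{equation}\label{wave}
\int_{Y_N}f(\hol(y))\,dy=\int A_N(j)\big(Wf(j)\big)\,d\mu(j).
\end{equation}
If $\theta(e)>2\pi$ for all edges, then $\hol_*(dy)=\Psi_N\,dg$ with $0\le\Psi_N\in L^2(X)$, and $A_N=\langle\,\cdot\,,W\Psi_N\rangle$.
\end{lemma}

\begin{proof}
Put smooth vectors $v_e\in V_{j_e}$ and $v'_e\in\bar V_{j_e}$ at the two ends of each strand, and let $v$ be their tensor product. We show that
\begin{equation}\label{J}
J_N(v):=\int_{Y_N}\prod_e(\hol_e\,v_e,v'_e)\,dy=A_N(j)([v]),
\end{equation}
with absolute convergence. We use induction on the number of glued faces, allowing $N$ and $S$ to be disconnected. When no face is glued, (\ref{J}) is (\ref{Tgroup}).

Let $\sigma$ be a glued face, and let $N'$ be $N$ cut along $\sigma$. Three distinct strands cross $\sigma$. So $\sigma$ does not cut off a part of $N$ without free faces, since a strand entering that part would have to cross $\sigma$ again. We can therefore choose the forest to avoid $\sigma$.

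With the other variables fixed, the integrand depends on $g_\sigma$ through a factor $\langle g_\sigma a,b\rangle$. Here $a$ and $b$ are products of three translates of the given vectors or of their conjugates. Choose $v_\alpha$ such that the $[v_\alpha]$ form an orthonormal basis of the intertwiner space of $\sigma$. Then
\[
\int\langle ga,b\rangle\,dg=\langle[a],[b]\rangle=\sum_\alpha\int\langle ga,v_\alpha\rangle\,dg\int\langle g'v_\alpha,b\rangle\,dg' .
\]
The variables $g,g'$ are those of the two new free faces. So $J_N(v)=\sum_\alpha J_{N'}(v\otimes v_\alpha\otimes\bar v_\alpha)$, which is the inductive step.

To justify the use of Fubini's theorem, run the same induction with every vector replaced by the half-density $\one$. All integrands are now positive. The space $\cI$ is two-dimensional, $[a]_\pm$ and $[b]_\pm$ are non-negative, and $[\one^{\otimes3}]_\pm>0$. Hence
\[
\langle[a],[b]\rangle\le C\,\langle[a],[\one^{\otimes3}]\rangle\,\langle[\one^{\otimes3}],[b]\rangle .
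\]
Thus $\int_{Y_N}\prod_e\Xi(\hol_e)\,dy\le C\,T_0^{\,n}$, and (\ref{herz}) gives absolute convergence.

Inserting (\ref{inv}) into the left side of (\ref{wave}) and using (\ref{J}) proves (\ref{wave}).

If every $\theta(e)>2\pi$, the square of the bound (\ref{major}) for $A_N$ is integrable. By Lemma \ref{planch}, $A_N=\langle\,\cdot\,,W\Psi\rangle$ for some $\Psi\in L^2(X)$. By (\ref{wave}), the locally finite measures $\hol_*(dy)$ and $\bar\Psi\,dg$ agree on test functions. They are therefore equal, and $\Psi\ge0$.
\end{proof}

A flip replaces an edge of $\Gamma$, with label $s$, by an edge with label $t$, and gives a graph $\Gamma'$. Contracting either edge yields the same graph $\Gamma_0$. Setting the holonomy of that edge to $1$ identifies the spaces $X$ of the three graphs, with their measures. So $U=W'W^{-1}$ is unitary, where $W'$ is the transform of $\Gamma'$.

\begin{lemma}\label{flip}
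Let $j$ denote the labels of $\Gamma_0$. For every square integrable field $a$,
\[
(Ua)(t,j)=\lim_{k\to\infty}\int_{d(s)\le k}T(s,t,j)\,a(s,j)\,d\mu(s)\qquad\text{in }L^2 .
\]
Here $T$ maps the two old intertwiners to the two new ones.
\end{lemma}

\begin{proof}
Let $f,f'$ be test functions for $\Gamma,\Gamma'$. Then $\langle f^{\av},f'^{\av}\rangle$ is an integral over connections on $\Gamma_0$ and over the gauge groups of $\Gamma$ and $\Gamma'$, modulo the gauge group of $\Gamma_0$. After this quotient, one group element is left at each unflipped vertex, and a copy of $G^4/G$ is left at the flipped vertex.

Apply Parseval's formula on the edges of $\Gamma_0$, and (\ref{inv}) on the two flipped edges. The unflipped vertices give scalar products of intertwiners, by (\ref{unfold}). The flipped vertex gives (\ref{Tgroup}). Thus
\[
\langle UWf,W'f'\rangle=\langle Wf,T^*W'f'\rangle,
\]
where $T$ now denotes the integral operator.

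Since $\|T(s,t,j)\|\le T_0$, the field $T^*W'f'$ is tempered. By Lemma \ref{planch} it equals $U^*W'f'$. If $a$ vanishes for $d(s)>k$, then $Ta$ is also tempered, and $\langle Ta,W'f'\rangle=\langle Ua,W'f'\rangle$ for all $f'$. So $Ta=Ua$, again by Lemma \ref{planch}. The general case follows because $U$ is continuous.
\end{proof}

We can now evaluate the state sum of Theorem \ref{T3}. Let $\Psi_1,\Psi_2$ be the wave functions of the two pieces, both viewed on $X$ through the gluing. The strands of $N_2$ run against the edges of $\Gamma$, so its amplitude is the complex conjugate of $A_{N_2}$. That is, $N_2$ contributes the vector $W\Psi_2$. Each layered tetrahedron, with the integral over the edge it covers, applies one operator $U$. Finally, $N_1$ takes the scalar product with $W\Psi_1$. By Lemmas \ref{planch}--\ref{flip},
\begin{equation}\label{parseval}
Z(\Delta)=\int_X\Psi_1\Psi_2\le\|\Psi_1\|\,\|\Psi_2\|<\infty .
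\end{equation}
Without flips, Theorem \ref{T2} gives absolute convergence.

It remains to compare (\ref{parseval}) with (\ref{ZW}). Computing torsion from volume forms on the two halves of a splitting is an idea of D.~Johnson (see \cite{Po}). The issue here is that the product $\Psi_1\Psi_2$ is defined only almost everywhere, so it might miss a part of the moduli space.

\begin{lemma}\label{torsion}
For thick pieces, $\int_X\Psi_1\Psi_2=Z_W(M)$.
\end{lemma}

\begin{proof}
The surface $S$ and the pieces $N_i$ collapse onto their dual graphs. Their fundamental groups are free, of ranks $p=1+E/3$ and $p_i=1+n_i-E/3$. Thickness gives
\begin{equation}\label{rank}
p_i>3p+1 .
\end{equation}
Fix the gauge on maximal trees, so that only overall conjugation remains. Changes of free basis preserve the Haar measure. Restriction to $S$ gives maps $r_i:G^{p_i}\to G^p$ with $r_{i*}(dy_i)=\Psi_i\,dg$. In (\ref{ZW}) we may take $R=r_1(y_1)\,r_2(y_2)^{-1}$.

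Let $\cF^\circ\subset\cF$ be the set where both $r_i$ are submersions. For a bounded function $\varphi\ge0$ on $G^{p_i}$, let $\Psi_i^\varphi$ be the density of $r_{i*}(\varphi\,dy_i)$. Since $r_{i*}(dy_i)$ is absolutely continuous, Sard's theorem shows that $r_i$ is a submersion almost everywhere. The coarea formula therefore gives
\begin{equation}\label{coarea}
\int_{G^p}\Psi_1^{\varphi_1}\Psi_2^{\varphi_2}\,dg=\int_{\cF^\circ}\varphi_1\varphi_2\,\delta(R)\,dy_1\,dy_2 .
\end{equation}
We claim that $\cF\setminus\cF^\circ$ is null in $\cF$.

First, the elementary representations in $G^{p_i}$ form a closed set of dimension at most $2p_i+1$. The part of $\cF$ where $y_1$ is elementary thus has dimension at most $2p_1+1+3p_2$. By (\ref{rank}), this is less than $\dim\cF=3(p_1+p_2-p)$. So this part is null, and the same holds for $y_2$.

Next, let $\varphi\ge0$ be continuous, with compact support in the non-elementary part of $G^{p_i}$. We show that $\Psi_i^\varphi\in L^2(G^p)$. Choose $\varphi'$ of the same kind and a compact set $Q\subset G$ with $\varphi\le\int_Qh\varphi'\,dh$, and write $\Psi'=\Psi_i^{\varphi'}$. Conjugation is proper on the non-elementary set, so $\varphi'^{\av}$ is bounded, and $\Psi'^{\av}\le C\Psi_i$. By positivity,
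\[
\begin{aligned}
\|\Psi_i^\varphi\|^2_{L^2(G^p)}
&\le\int_{Q\times Q}\langle h\Psi',h'\Psi'\rangle\,dh\,dh'
\le\mathrm{vol}(Q)\int_G\langle h\Psi',\Psi'\rangle\,dh\\
&=\mathrm{vol}(Q)\,\|\Psi'^{\av}\|^2_{L^2(X)}<\infty .
\end{aligned}
\]

Now take a point of $\cF$ with both $y_i$ non-elementary. Choose such functions $\varphi_i$, positive at $y_i$, with supports so small that $R$ is a submersion on their product. We compute the density of $R_*(\varphi_1\varphi_2\,dy_1\,dy_2)$ in two ways.

Since $R$ is a submersion, the density is continuous, with value $\int_\cF\varphi_1\varphi_2\,\delta(R)\,dy_1\,dy_2$ at the identity. It is also given by
\[
h\mapsto\int\Psi_1^{\varphi_1}(hg)\,\Psi_2^{\varphi_2}(g)\,dg .
\]
This is a convolution of two $L^2$ functions, so it is continuous too, and its value at the identity is (\ref{coarea}). The two values must agree. Hence $\cF\setminus\cF^\circ$ is null near the chosen point, and the claim follows.

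Finally, choose $\chi\ge0$ on $G^p$ with $\chi^{\av}=1$ on the non-elementary set. The map $\cF^\circ\to G^p$ is a submersion, so almost every point of $\cF^\circ$ is non-elementary on $S$. By the coarea formula and the claim,
\[
\int_X\Psi_1\Psi_2=\int_{G^p}\chi\,\Psi_1\Psi_2\,dg=\int_{\cF}\chi(r_1(y_1))\,\delta(R)\,dy_1\,dy_2=Z_W(M).\qedhere
\]
\end{proof}

Equation (\ref{parseval}) and Lemma \ref{torsion} prove Theorem \ref{T3}.

\subsection{Examples}

For every $n\ge2$ there are ideal triangulations with $n$ tetrahedra and a single edge \cite{FMP}. The edge has valence $6n$, so Theorem \ref{T2} applies to all of them when $n\ge3$.

To build thick pieces, take two tetrahedra $T_1,T_2$ and name the faces of each by the elements $0,a,b,c$ of $\Z_2\times\Z_2$. In $T_1$, colour the edge between faces $x$ and $y$ by $x+y$. In $T_2$ do the same, and then rename the colours $b,c,a$ as $a,b,c$. Every face shows each colour once. Within a tetrahedron, all four faces show the colours in the same cyclic order.

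For $x\ne0$, glue face $x$ of $T_1$ to face $x$ of $T_2$, matching colours. The result is orientable and has two free faces. The strand of colour $a$ crosses the faces
\[
0\ \xrightarrow{T_1}\ a\ \xrightarrow{T_2}\ c\ \xrightarrow{T_1}\ b\ \xrightarrow{T_2}\ 0 ,
\]
and the other two strands follow by cyclic symmetry. So there are exactly three edges, each of valence 4, and each strand runs from one free face to the other. Attaching this block to a free face of a piece, when that face has three distinct edges, leaves the triangulated surface unchanged and adds 4 to the valence of each of the three edges.

Start from a single tetrahedron and stack $k\ge2$ blocks on each of its faces. The resulting piece $N_k$ has $E=6$ and $n=8k+1>11$, and all its valences equal $8k+1$. It is therefore thick. Its surface is a sphere with four holes, whose mapping class group is infinite.

Theorem \ref{T3} applies to every gluing of $N_k$ to its mirror image, with every sequence of flips that realises the gluing. These manifolds have Euler characteristic $4-16k$, so there are infinitely many of them. For each of them
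\[
0\le Z(\Delta)=Z_W(M)\le\|\Psi_{N_k}\|^2<\infty ,
\]
uniformly in the gluing map. For the double of $N_k$, the partition function equals $\|\Psi_{N_k}\|^2$. This is strictly positive, because $\hol_*(dy)$ is not the zero measure.

\end{document}
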